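# A short proof that an asymptotically conical Laplacian shrinker is determined by its cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haskins, Khan and Payne proved that two gradient shrinking solitons of the $G_2$-Laplacian flow that are asymptotic to the same cone have isomorphic ends. We give a short proof that does not use parabolic backward uniqueness. By self-similarity, the difference of the two solitons satisfies a time-independent system and decays faster than every power of the radius $r$. One elementary estimate with the weight $(1+r)^\alpha$ then shows that it vanishes.

## 1. Introduction

A *Laplacian shrinker* $(M,\varphi,X)$ consists of a connected $7$-manifold, a closed $G_2$-structure and a vector field satisfying
$$\Delta_\varphi\varphi=-\tfrac32\varphi+\mathcal L_X\varphi . \tag{1}$$
It is *gradient* if $X=\nabla f$. An *end* of $M$ is an unbounded component of the complement of a compact set.

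Let $\Sigma$ be a closed connected $6$-manifold. Put $\mathcal C_a=(a,\infty)\times\Sigma$ and $\rho_\lambda(r,\sigma)=(\lambda r,\sigma)$. A *closed $G_2$-cone* is a closed $G_2$-structure $\varphi_C$ on $\mathcal C_0$ with metric $g_C=dr^2+r^2g_\Sigma$. We call $(M,\varphi)$ *asymptotic to $\varphi_C$ along an end $V$* if there is a diffeomorphism $\Phi:\mathcal C_{r_0}\to V$ with
$$\lambda^{-3}\rho_\lambda^*\Phi^*\varphi\to\varphi_C\quad\text{in }C^2_{\rm loc}(\mathcal C_{r_0})\text{ as }\lambda\to\infty. \tag{2}$$

**Theorem.** *For $i=1,2$, let $(M_i,\varphi_i,X_i)$ be Laplacian shrinkers asymptotic to the same closed $G_2$-cone along ends $V_i$. Suppose that they are gradient or, more generally, that $|dX_i^\flat|\to0$ at infinity along $V_i$. Then there are ends $W_i\subset V_i$ and a diffeomorphism $\Psi:W_1\to W_2$ with $\Psi^*\varphi_2=\varphi_1$ and $\Psi_*X_1=X_2$.*

### Previous work

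For gradient shrinkers with $C^3$ convergence in (2), the existence of $\Psi$ with $\Psi^*\varphi_2=\varphi_1$ is the main theorem of Haskins–Khan–Payne [HKP]. To my knowledge, theirs is the only previous proof. It extends the argument of Kotschwar–Wang [KW] for Ricci shrinkers, which followed Wang's theorem [W] for mean curvature flow.

The proofs in [KW] and [HKP] adapt the backward uniqueness method of Escauriaza–Seregin–Šverák [ESS]. They use two pairs of space-time Carleman estimates, one to obtain Gaussian decay and one to obtain vanishing. The weights are built from the potential $f$. In the $G_2$ case the identities for $f$ have logarithmically growing errors, which require a further absorption argument.

Bernstein [B] gave an elliptic proof of Wang's theorem by studying a scalar inequality for a drift Laplacian. Deruelle [D] used elliptic methods for unique continuation of Ricci expanders. We share their elliptic viewpoint but do not use their results.

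### What is new

The contribution is the proof, which simplifies [HKP] in three ways.

1. The two pairs of space-time Carleman estimates and the Gaussian decay step are replaced by one time-independent estimate, Lemma 1. It needs only decay faster than every power of $r$, which follows from Taylor's theorem.
2. The potential is never used, so the logarithmic errors do not arise. The differential inequality we need is proved on one compact set, without tracking decay rates, and is carried to infinity by scaling.
3. The final time slice of the flow is identified with the given cone, as a $G_2$-structure, by one application of the Arzelà–Ascoli theorem.

The slightly weaker hypotheses come at no cost. We keep two earlier ideas: flowing the shrinker to its cone [KW, HKP], and Kotschwar's coupling of equations for the curvature with ordinary differential equations for the underlying structure [K]. Both are carried out in full below. Lemma 1 uses the classical techniques of a Rellich multiplier and a convexified power weight.

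## 2. Notation and standard facts

Write $g,\nabla,\mathrm{Rm},T$ for the metric, Levi-Civita connection, curvature and torsion of a closed $G_2$-structure $\varphi$. All tensors have lower indices, and $\Delta=g^{ij}\nabla_i\nabla_j$. Under $\varphi\mapsto c^3\varphi$, the tensors $g$ and $\mathrm{Rm}$ are multiplied by $c^2$, while $T$ and $\Delta_\varphi\varphi$ are multiplied by $c$.

Say that $\nabla^jT$ has *order* $j+1$ and $\nabla^j\mathrm{Rm}$ has order $j+2$. The symbol $\mathcal P_m$ denotes any universal finite linear combination of contracted products of $g,g^{-1},\varphi,\star\varphi$ and such tensors, each factor having order at most $m$. We quote two standard local facts about the Laplacian flow $\partial_t\varphi=\Delta_\varphi\varphi$ of closed $G_2$-structures.

**(A) Structure and evolution equations** [LW, §§2–3]. We have $\nabla\varphi=\mathcal P_1$ and $\nabla{\star\varphi}=\mathcal P_1$, so $\nabla\mathcal P_m=\mathcal P_{m+1}$. Also $\Delta_\varphi\varphi=\mathcal P_2$. Along the flow,
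$$\partial_tg=\mathcal P_2,\qquad(\partial_t-\Delta)T=\mathcal P_2,\qquad(\partial_t-\Delta)\mathrm{Rm}=\mathcal P_3 .$$

**(B) Local Shi estimates** [C, Theorem 2.1]. Put $\Lambda=|\mathrm{Rm}|+|\nabla T|+|T|^2$. Suppose that $\Lambda\le K$ on $B_{g(t_0)}(p,\varepsilon)\times[t_0,t_0+\delta]$, where the ball is relatively compact. Then, for every $k$,
$$|\nabla^k\mathrm{Rm}|+|\nabla^{k+1}T|\le C(k,K,\varepsilon,\delta)\quad\text{at }(p,t_0+\delta).$$

Finally, put $s=\log r$, and let $D$ be the Levi-Civita connection of the cylindrical metric $h_0=r^{-2}g_C=ds^2+g_\Sigma$. Dilations are translations in $s$, so they preserve $h_0$ and $D$.

## 3. Unique continuation at infinity

In this section $h$ is a smooth metric on some $\mathcal C_R$ with
$$|h-h_0|_{h_0}+|Dh|_{h_0}=O(r^{-2}). \tag{3}$$
Norms, $\nabla$, $\Delta$ and integrals refer to $h$. The vector field $Z=\nabla s$ satisfies
$$\nabla r=rZ,\qquad |Z-\partial_s|+|\nabla Z|=O(r^{-2}),\qquad |Z|^2=1+O(r^{-2}). \tag{4}$$
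Define $Lv=\Delta v-\tfrac12r^2Zv$.

**Lemma 1.** *There are constants $R_1$ and $C$ with the following property. For every $\alpha\ge2$ and all $v,z\in C_c^\infty(\mathcal C_{R_1})$, with $\omega=(1+r)^\alpha$,*
$$\int r^{-1}\omega^2\big(v^2+|\nabla v|^2+z^2\big)\le C\int r^{-2}\omega^2\big((Lv)^2+(r^2\partial_sz)^2\big).$$

*Proof.* All constants, including the large radius $R_1\ge2$, are independent of $\alpha$. Put $\kappa=r/(1+r)$ and $w=\omega v$. Since $\nabla\log\omega=\alpha\kappa Z$, the function $J=\omega Lv+\alpha\operatorname{div}(\kappa Z)\,w$ is
$$J=\Delta w-\big(2\alpha\kappa+\tfrac12r^2\big)Zw+\kappa\big(\alpha^2\kappa+\tfrac12\alpha r^2\big)|Z|^2w. \tag{5}$$
Let $\xi=\kappa^{-1}Z=(1+r^{-1})Z$. By (4),
$$\nabla\xi=-r^{-1}ds\otimes Z+O(r^{-2}),\qquad\operatorname{div}\xi=-r^{-1}+O(r^{-2}).$$

Multiply (5) by $-2\,\xi w$ and integrate. The first term on the right gives
$$\int\Big(2\langle\nabla_{\nabla w}\xi,\nabla w\rangle-(\operatorname{div}\xi)|\nabla w|^2\Big)\ \ge\ \int\Big(\frac1{2r}|\nabla w|^2-\frac2r(Zw)^2\Big).$$
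The second gives
$$\int\big(4\alpha+\kappa^{-1}r^2\big)(Zw)^2\ \ge\ \int r^2(Zw)^2 .$$
The third gives
$$\int\operatorname{div}\Big(\big(\alpha^2\kappa+\tfrac12\alpha r^2\big)|Z|^2Z\Big)w^2=\int\Big(\alpha^2\big(r^{-1}+O(r^{-2})\big)+\alpha\big(r^2+O(1)\big)\Big)w^2\ \ge\ \int\frac{\alpha^2}{2r}w^2 .$$
On the left, $|2J\,\xi w|\le4|J||Zw|\le\frac12r^2(Zw)^2+8r^{-2}J^2$. Since $2/r\le r^2/2$ and $\operatorname{div}(\kappa Z)$ is bounded, we obtain
$$\int\frac1{2r}\big(|\nabla w|^2+\alpha^2w^2\big)\le8\int r^{-2}J^2\le16\int r^{-2}\omega^2(Lv)^2+C\int r^{-2}\alpha^2w^2 .$$
For large $R_1$ the last term is absorbed on the left. As $\omega\nabla v=\nabla w-\alpha\kappa wZ$, this proves the estimate for $v$.

For $z$, put $m=r^{-1}\omega^2$. Then $\partial_sm=(2\alpha\kappa-1)m\ge m$. On each ray,
$$\int mz^2\,ds\le\int(\partial_sm)z^2\,ds=-2\int mz\,\partial_sz\,ds .$$
By Cauchy–Schwarz, $\int mz^2\,ds\le4\int m(\partial_sz)^2\,ds$. Now integrate over $\Sigma$, and use $r^{-1}\le r^2$ and the comparability of the volume forms of $h$ and $h_0$. ∎

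**Proposition 2.** *Let $u,y$ be smooth functions on $\mathcal C_R$ with values in Euclidean spaces, and put $N=|u|+|\nabla u|+|y|$. Suppose that $N=O(r^{-k})$ for every $k$, and that for some constant $K$*
$$|Lu|+r^2|\partial_sy|\le KN. \tag{6}$$
*Then $u$ and $y$ vanish for all large $r$.*

*Proof.* Let $b\ge R_1$ and $j>2b$. Choose a cutoff $\chi(s)$ that is supported in $\{b<r<2j\}$ and equals $1$ on $\{2b\le r\le j\}$, with its first two derivatives bounded independently of $j$. Apply Lemma 1 to the components of $\chi u$ and $\chi y$.

On the two transition regions, $|L(\chi u)|+r^2|\partial_s(\chi y)|\le Cr^2N$. For fixed $\alpha$, the contribution of the outer region tends to zero as $j\to\infty$, by the decay of $N$. Hence
$$\int_{r>2b}r^{-1}\omega^2N^2\le C_1\int_{r>2b}r^{-2}\omega^2N^2+C_b(1+2b)^{2\alpha}.$$
Both integrals are finite, $C_1$ is independent of $b$ and $\alpha$, and $C_b$ is independent of $\alpha$. Fix $b\ge\max(R_1,C_1)$ and absorb the first term on the right. This gives
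$$\int_{r>2b}r^{-1}\Big(\frac{1+r}{1+2b}\Big)^{2\alpha}N^2\le2C_b .$$
Letting $\alpha\to\infty$ shows that $N=0$ for $r>2b$. ∎

## 4. A normal form for the end

Let $X_C=\frac12r\partial_r$.

**Proposition 3.** *Let $(M,\varphi,X)$ and $V$ be as in the Theorem. For some $R$ there is an embedding $G:\mathcal C_R\to V$ with the following properties.*

1. *$G^*X=X_C$, and $G(\mathcal C_b)$ is an end of $M$ for every $b>R$.*
2. *The forms $\lambda^{-3}\rho_\lambda^*G^*\varphi$, parametrized by $t=-\lambda^{-2}\in[-1,0)$, extend to a smooth Laplacian flow on $\mathcal C_R\times[-1,0]$ that equals $\varphi_C$ at $t=0$.*

*Proof.* Identify $V$ with $\mathcal C_{r_0}$ by $\Phi$. Put $\varphi^\lambda=\lambda^{-3}\rho_\lambda^*\varphi$, with metric $g^\lambda$. By (2), $g^\lambda\to g_C$ in $C^2_{\rm loc}$. Since $\Lambda$ depends only on the $2$-jet of $\varphi$, scaling gives
$$|g-g_C|+r|\nabla-\nabla^{g_C}|=o(1),\qquad\Lambda=O(r^{-2}). \tag{7}$$

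*Step 1: the flow of $X$.* Apply to (1) the differential of the pointwise map $\varphi\mapsto g$, which is natural under diffeomorphisms and homogeneous of degree $2/3$. Since $\Delta_\varphi\varphi=O(r^{-2})$ by (2) and scaling, we get
$$\mathcal L_Xg=g+O(r^{-2}).$$
Together with $|dX^\flat|\to0$, this gives $\nabla X=\frac12\mathrm{Id}+o(1)$. By (7), the same holds for $\nabla X_C$. Integrating along rays, we find
$$|X-X_C|=o(r). \tag{8}$$

In particular, $0<Xr<r$ on $\mathcal C_a$ for some large $a>2r_0$. So for $\lambda\ge1$, the flow of $X$ for time $2\log\lambda$ is an embedding $\Theta_\lambda:\mathcal C_a\to\mathcal C_a$.

The function $q=4|X|^2=(1+o(1))r^2$ satisfies
$$Xq=4(\mathcal L_Xg)(X,X)=q+O(1).$$
Integrating along the flow gives $|\lambda^{-2}q\circ\Theta_\lambda-q|\le C$. After increasing $a$, the embeddings $F_\lambda=\rho_\lambda^{-1}\circ\Theta_\lambda$ therefore satisfy
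$$r/2\le r\circ F_\lambda\le2r\quad\text{on }\mathcal C_a,\text{ for all }\lambda\ge1. \tag{9}$$

*Step 2: the Laplacian flow is smooth up to $t=0$.* On $\mathcal C_a$ put
$$\varphi(t)=\lambda^{-3}\Theta_\lambda^*\varphi=F_\lambda^*\varphi^\lambda,\qquad t=-\lambda^{-2}.$$
By (1), $\partial_t\varphi(t)=\lambda^{-1}\Theta_\lambda^*\Delta_\varphi\varphi=\Delta_{\varphi(t)}\varphi(t)$. By (7) and (9),
$$\Lambda_{\varphi(t)}=\lambda^2\Lambda_\varphi\circ\Theta_\lambda\le Cr^{-2}.$$
Thus $|\partial_tg|$ is bounded and the metrics $g(t)$ are uniformly equivalent. Over compact sets, $\varphi(t)$ consequently stays in a compact set of $G_2$-forms. By (B), every $\mathcal P_m$ is bounded on compact sets, uniformly for $t\in[-1,0)$.

For $k\ge1$, the tensor $D^k\partial_tg$ is a polynomial in $g^{-1}$, $D^jg$ and $\nabla^j\partial_tg=\mathcal P_{j+2}$, with $j\le k$. It has degree at most one in $D^kg$. By induction and Grönwall's inequality, every $D^kg$ is bounded on compact sets, uniformly in $t$. Since $\nabla^k\varphi=\mathcal P_k$, the same holds for $D^k\varphi$. The flow equation then bounds all space-time derivatives. Hence $\varphi(t)$ extends to a smooth Laplacian flow on $\mathcal C_a\times[-1,0]$.

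*Step 3: the final slice is the cone.* Each $F_\lambda$ is an isometric embedding from $g(t)$ to $g^\lambda$. In local coordinates it therefore satisfies
$$\partial_i\partial_jF_\lambda^k=\Gamma(g(t))_{ij}^l\,\partial_lF_\lambda^k-\big(\Gamma(g^\lambda)^k_{lm}\circ F_\lambda\big)\,\partial_iF_\lambda^l\,\partial_jF_\lambda^m. \tag{10}$$
Both families of metrics converge in $C^1_{\rm loc}$. By (9), the isometry property and (10), the maps $F_\lambda$ are locally bounded in $C^2$. Along some sequence $\lambda\to\infty$, they converge in $C^1_{\rm loc}$ to a map $F$ with
$$F^*\varphi_C=\varphi(0),\qquad r/2\le r\circ F\le2r .$$
Equation (10) passes to the limit and shows that $F$ is smooth. Since $F^*g_C=g(0)$, it is a local diffeomorphism.

The map $F$ is injective. Indeed, suppose $F(x)=F(x')$ with $x\ne x'$, and take disjoint neighbourhoods of $x$ and $x'$. By $C^1$ convergence and the inverse function theorem, their images under $F_\lambda$ both contain $F(x)$ for large $\lambda$ in the sequence. This contradicts the injectivity of $F_\lambda$.

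Put $R=2a$. The set $F(\mathcal C_a)\cap\mathcal C_R$ is open. By the bounds on $r\circ F$, it is also nonempty and closed in $\mathcal C_R$. It is therefore all of $\mathcal C_R$, and we define $G=F^{-1}|_{\mathcal C_R}$.

We have $dF_\lambda(X)=(\rho_\lambda^*X)\circ F_\lambda$, and $\rho_\lambda^*X\to X_C$ locally uniformly by (8). So $G^*X=X_C$, and hence $\Theta_\lambda\circ G=G\circ\rho_\lambda$. It follows that
$$G^*\varphi(t)=\lambda^{-3}\rho_\lambda^*G^*\varphi,\qquad G^*\varphi(0)=\varphi_C,$$
which proves assertion 2.

Finally, $r\circ G\ge r/2$, and by (7) the distance in $M$ from a fixed point tends to infinity with $r$. So for $b>R$ the set $G(\{r\ge b\})$ is closed and unbounded in $M$. The connected open set $G(\mathcal C_b)$ is thus an unbounded component of the complement of the compact set $G(\{r=b\})$. This completes assertion 1. ∎

## 5. Proof of the Theorem

Apply Proposition 3 to both shrinkers, with a common $R$. We obtain embeddings $G_1,G_2$ and smooth Laplacian flows $\varphi(t),\tilde\varphi(t)$ on $\mathcal C_R\times[-1,0]$ with
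$$\varphi(-1)=G_1^*\varphi_1,\qquad\tilde\varphi(-1)=G_2^*\varphi_2,\qquad\varphi(0)=\tilde\varphi(0)=\varphi_C .$$
Both are self-similar under the same dilations:
$$\varphi(t)=\lambda^{-3}\rho_\lambda^*\varphi(-1),\qquad\tilde\varphi(t)=\lambda^{-3}\rho_\lambda^*\tilde\varphi(-1),\qquad t=-\lambda^{-2}. \tag{11}$$
Fix $c>R$ and let $S$ be the compact set $\{r=c\}\times[-1,0]$. In this section norms refer to $h_0$.

*Step 1: an inequality on $S$.* For the first flow put
$$U=(T,\nabla T,\nabla^2T,\mathrm{Rm},\nabla\mathrm{Rm}),\qquad Y=(\varphi,D\varphi,D^2\varphi),$$
and define $\tilde U,\tilde Y$ in the same way for the second. For any tensor $A$ we have the usual commutation formula
$$(\partial_t-\Delta)\nabla A=\nabla(\partial_t-\Delta)A+\nabla\partial_tg*A+\nabla\mathrm{Rm}*A+\mathrm{Rm}*\nabla A,$$
where $*$ denotes contraction. With (A), it gives $(\partial_t-\Delta)\nabla T=\mathcal P_3$ and then $(\partial_t-\Delta)U=\mathcal P_4$. Also $\nabla^j\partial_t\varphi=\mathcal P_4$ for $j\le2$.

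The list $U$ contains all the tensors of order at most $3$. So each $\mathcal P_4$ is a smooth function of $(\varphi,U,\nabla U)$. The tensor $\nabla-D$ and its first $D$-derivative are smooth functions of $Y$. Rewriting $\nabla$ in terms of $D$, we obtain
$$\partial_tU-g^{ij}D_iD_jU=\mathcal A(Y,U,DU),\qquad\partial_tY=\mathcal B(Y,U,DU).$$
Here $\mathcal A$ and $\mathcal B$ are smooth fibre-preserving maps, the same for both flows.

Subtract the equations for the two flows. Smooth maps are Lipschitz on compact sets, and on $S$ the extra term $(g^{ij}-\tilde g^{ij})D_iD_j\tilde U$ is bounded by $C|Y-\tilde Y|$. Hence, on $S$,
$$\big|(\partial_t-g^{ij}D_iD_j)(U-\tilde U)\big|+\big|\partial_t(Y-\tilde Y)\big|\le C\big(|U-\tilde U|+|D(U-\tilde U)|+|Y-\tilde Y|\big). \tag{12}$$

We now pass to scale-invariant components. By (11), each entry $A$ of $U$ or $Y$ satisfies $A(t)=\lambda^{-k}\rho_\lambda^*A(-1)$. Here $k=1,2,3$ for the entries formed from $T,\mathrm{Rm},\varphi$ respectively. Choose finitely many dilation-invariant vector fields $E_i$ that span every tangent space, for instance $\partial_s$ and a spanning family on $\Sigma$. Let $u$ be the list of all functions
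$$r^{-k}(A-\tilde A)(E_{i_1},\dots,E_{i_l})$$
with $A$ an entry of $U$, and let $y$ be the corresponding list for $Y$. Then
$$u(x,t)=u(\rho_\lambda x,-1),\qquad y(x,t)=y(\rho_\lambda x,-1). \tag{13}$$
By the Leibniz rule and the compactness of $S$, inequality (12) gives
$$|\partial_tu-g^{ij}D_iD_ju|+|\partial_ty|\le C\big(|u|+|Du|+|y|\big)\quad\text{on }S. \tag{14}$$

*Step 2: behaviour at $t=0$.* Repeated differentiation of the flow equation expresses each $\partial_t^n\varphi$ as a universal function of finitely many spatial derivatives of $\varphi$. The two flows agree at $t=0$ on the open set $\mathcal C_R$, so all their space-time derivatives agree there. By Taylor's theorem,
$$|u|+|Du|+|y|=O(|t|^n)\quad\text{on }S,\text{ for every }n. \tag{15}$$
Since $r^{-2}g(0)=h_0$, we also have
$$|r^{-2}g(t)-h_0|+|D(r^{-2}g(t))|=O(|t|)\quad\text{on }S. \tag{16}$$

*Step 3: scaling to infinity.* The map $(x,t)\mapsto x'=\rho_\lambda x$ sends $S\cap\{t<0\}$ onto $\{r\ge c\}$, and
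$$|t|^{-1}=\lambda^2=r(x')^2/c^2 .$$
Put $h=r^{-2}g(-1)$. Then $\rho_\lambda^*h=r^{-2}g(t)$, so (16) says that $h$ satisfies (3).

Write $\bar u=u(\cdot,-1)$ and $\bar y=y(\cdot,-1)$. By (13) and (15), $|\bar u|+|D\bar u|+|\bar y|$ decays faster than every power of $r$. Since $\frac{d}{dt}\log\lambda=\frac12\lambda^2$, equation (13) also gives
$$\partial_t(u,y)(x,t)=\tfrac12\lambda^2\,\partial_s(\bar u,\bar y)(x'),\qquad(g^{ij}D_iD_ju)(x,t)=c^{-2}\,(h^{ij}D_iD_j\bar u)(x').$$
Thus (14) becomes
$$\big|h^{ij}D_iD_j\bar u-\tfrac12r^2\partial_s\bar u\big|+\tfrac12r^2|\partial_s\bar y|\le Cc^2\big(|\bar u|+|D\bar u|+|\bar y|\big)\quad\text{on }\mathcal C_c .$$
By (3) and (4), replacing $h^{ij}D_iD_j-\frac12r^2\partial_s$ by $L=\Delta_h-\frac12r^2Z$ changes the left side by at most $C|D\bar u|$. So $(\bar u,\bar y)$ satisfies (6).

By Proposition 2, $\bar y=0$ on $\mathcal C_b$ for some $b>c$. In particular, $G_1^*\varphi_1=G_2^*\varphi_2$ on $\mathcal C_b$. Take $W_i=G_i(\mathcal C_b)$ and $\Psi=G_2\circ G_1^{-1}$. Then $\Psi^*\varphi_2=\varphi_1$. By Proposition 3, the $W_i$ are ends and $\Psi_*X_1=X_2$. ∎

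**Remark.** The same argument proves the theorem of [KW] for Ricci shrinkers in any dimension. Replace $\varphi$ by $g$, which scales with exponent $2$ in place of $3$. Use Shi's local estimates for (B), and take $U=(\mathrm{Rm},\nabla\mathrm{Rm})$ and $Y=(g,Dg,D^2g)$.
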